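\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MR}{M_{\R}}
\newcommand{\card}[1]{\lvert #1 \rvert}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Lattice polytopes of degree 1]{A short proof of the classification of
lattice polytopes of degree 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Batyrev and Nill proved that a lattice polytope has degree at most $1$ if and
only if it is a Lawrence prism or an exceptional simplex. We prove this by a
single induction on the number of lattice points. Deleting a suitable vertex
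lowers the normalized volume by exactly $1$, so that vertex violates just one
facet inequality of the remaining polytope, and this determines where it can
lie. The proof is self-contained and treats all dimensions at once, including
the case of polygons.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a lattice of rank $n \geq 1$, and let
$\Delta \subset \MR := M \otimes \R$ be a lattice polytope. All polytopes in
this note, apart from faces, are $n$-dimensional. We write $\Vol(\Delta)$ for
$n!$ times the volume of $\Delta$, where a fundamental cell of $M$ has volume
$1$. A triangulation into lattice simplices expresses $\Vol(\Delta)$ as a sum
of absolute values of non-zero integer determinants. Hence $\Vol(\Delta)$ is a
positive integer, and it equals $1$ precisely when $\Delta$ is a {\em basic
simplex}, the convex hull of an affine lattice basis.

\begin{definition}
Put $P(\Delta,t) := \sum_{k \geq 0} \card{k\Delta \cap M}\, t^k$. By Ehrhart's
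theorem, $(1-t)^{n+1} P(\Delta,t)$ is a polynomial. Its degree is the
{\em degree} $\deg(\Delta)$ of $\Delta$.
\end{definition}

\begin{remark}
By Ehrhart reciprocity, $\deg(\Delta) \leq 1$ means that $k\Delta$ has no
interior lattice point for $1 \leq k \leq n-1$, see \cite[Remark~1.2]{BN07}.
We shall not need this description.
\end{remark}

Our aim is a short proof of the classification of lattice polytopes of degree
$\leq 1$, due to Batyrev and Nill \cite{BN07}. The hypothesis on the degree
enters only through the following standard identity
(cf.\ \cite[Prop.~1.5]{BN07}).

\begin{proposition}\label{count}
If $\deg(\Delta) \leq 1$, then $\Vol(\Delta) = \card{\Delta \cap M} - n$.
\end{proposition}

\begin{proof}
We have $P(\Delta,t) = (1+ct)/(1-t)^{n+1}$ for some $c$, that is,
\[
\card{k\Delta \cap M} = \binom{k+n}{n} + c\binom{k+n-1}{n}.
\]
For $k=1$ this gives $\card{\Delta \cap M} = n+1+c$. Dividing by $k^n/n!$ and
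letting $k \to \infty$ gives $\Vol(\Delta) = 1+c$.
\end{proof}

In Section~2 we state the theorem, check its easy direction and discuss
earlier proofs. Section~3 contains the proof of the other direction.

\section{The classification theorem}

The two families below are those of \cite[Def.~2.1, 2.2]{BN07}.

\begin{definition}\label{prism}
Let $a_1, \ldots, a_n, a_1+u$ be an affine lattice basis of $M$, and let
$h_1, \ldots, h_n \geq 0$ be integers with sum $H \geq 1$. The convex hull of
the $n$ segments $[a_i, a_i + h_i u]$ is a {\em Lawrence prism} with
{\em direction} $u$ and {\em heights} $h_1, \ldots, h_n$.
\end{definition}

The numbering of the segments is immaterial. Each point of $\MR$ can be
written uniquely as
\[
x_1 a_1 + \cdots + x_n a_n + y u \quad \text{with} \quad x_1 + \cdots + x_n = 1,
\]
and it lies in $M$ exactly when $x_1, \ldots, x_n, y$ are integers. In these
coordinates the prism is given by
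\begin{equation}\label{ineq}
x_1 \geq 0, \ \ldots, \ x_n \geq 0, \qquad y \geq 0, \qquad
h_1 x_1 + \cdots + h_n x_n - y \geq 0.
\end{equation}
In particular, all its lattice points lie on the $n$ segments.

\begin{definition}
Let $n \geq 2$, and let $e_0, \ldots, e_n$ be an affine lattice basis of $M$.
The simplex with vertices $e_0,\ 2e_1 - e_0,\ 2e_2 - e_0,\ e_3, \ldots, e_n$ is
called {\em exceptional}. It is an iterated pyramid over the triangle spanned
by its first three vertices. The midpoints of the edges of this triangle are
lattice points.
\end{definition}

\begin{remark}\label{slide}
\leavevmode
\begin{enumerate}
\item A Lawrence prism with $H=1$ is a basic simplex. Conversely, a basic
simplex is a Lawrence prism with direction $b-c$, for any two distinct vertices
$b$ and $c$.
\item If $\Delta'$ is a Lawrence prism with direction $u$ and
$v \in (\Delta' \cap M) + \Z u$, then $\conv(\Delta', v)$ is again a Lawrence
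prism. Indeed, adding $v$ merely prolongs one of the segments, and moving
$a_i$ by an integer multiple of $u$ preserves the basis condition in
Definition~\ref{prism}.
\end{enumerate}
\end{remark}

\begin{proposition}\label{easy}
Lawrence prisms and exceptional simplices have degree $\leq 1$.
\end{proposition}

\begin{proof}
For a Lawrence prism, counting the values of $y$ for each $x$ yields
\[
P(\Delta,t) = \sum_{x \in \Z_{\geq 0}^n}
\Bigl(1 + \sum_i h_i x_i\Bigr)\, t^{x_1 + \cdots + x_n}
= \frac{1}{(1-t)^n} + \frac{Ht}{(1-t)^{n+1}}
= \frac{1 + (H-1)t}{(1-t)^{n+1}}.
\]
For the exceptional triangle,
$P(\Delta,t) = \sum_k \binom{2k+2}{2} t^k = (1+3t)/(1-t)^3$. Slicing parallel
to the base shows that each of the $n-2$ pyramid steps divides this series by
$1-t$.
\end{proof}

We prove the classification together with a volume criterion, which is the
form suited to induction.

\begin{theorem}[Batyrev--Nill {\cite[Thm.~2.5]{BN07}}]\label{main}
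For a lattice polytope $\Delta$ of any dimension $n \geq 1$, the following are
equivalent:
\begin{enumerate}
\item $\deg(\Delta) \leq 1$;
\item $\Vol(\Delta) \leq \card{\Delta \cap M} - n$;
\item $\Delta$ is a Lawrence prism or an exceptional simplex.
\end{enumerate}
\end{theorem}

Propositions~\ref{count} and \ref{easy} give $(1) \Rightarrow (2)$ and
$(3) \Rightarrow (1)$, so only $(2) \Rightarrow (3)$ remains.

\smallskip

The case $n=2$ goes back to Arkinstall \cite{Ark80}, Khovanskii \cite{Kho97},
Koelman \cite{Koe91} and Schicho \cite{Sch03}. The proof in \cite{BN07} takes
that case as known. It gives separate arguments according to whether or not all
lattice points of $\Delta$ are vertices, and it relies on Stanley's
monotonicity theorem \cite{Sta93}, the triangulations of circuits, and lemmas
on the relative position of parallelograms and long edges. Blekherman, Smith
and Velasco \cite[Sect.~6]{BSV16} reach the theorem through the
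del~Pezzo--Bertini classification of varieties of minimal degree. Nill and
Padrol \cite{NP15} classify point configurations of combinatorial degree $1$ by
Gale duality, and B\"or\"oczky, Santos and Serra \cite{BSS14} build on this to
obtain a closely related classification of sets with small sumsets. None of
these results is used below.

Two of our ingredients are borrowed. Induction by deleting a vertex already
appears in \cite[Sect.~3]{BN07}, for polytopes whose only lattice points are
vertices. Growing a polytope point by point is also the basis of the
enumerations of Koelman \cite{Koe91} and Balletti \cite{Bal21}. Coning a new
point over the facets that it sees is the usual placing step for
triangulations \cite[Sect.~4.3.1]{DRS10}, applied to stacked triangulations in
\cite{BSS14}. What we add is the observation that, if the induction is run on
condition~(2), then the volume grows by exactly $1$ in each step, and the new
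point can be read off from the inequalities~\eqref{ineq}.

\section{Adding one lattice point}

A point $v$ is {\em beyond} a facet $F$ of a polytope if it violates the
inequality defining $F$.

\begin{lemma}[Facet-Lemma]\label{facet}
Let $\Delta'$ be a lattice polytope and $v \in M$ a point such that
$\Vol(\conv(\Delta',v)) = \Vol(\Delta') + 1$. Then:
\begin{enumerate}
\item $v$ is beyond exactly one facet $F$ of $\Delta'$;
\item $F$ contains exactly $n$ lattice points;
\item if $F$ is defined by $\ell \geq 0$, where $\ell$ is an affine function
with $\ell(M) = \Z$, then $\ell(v) = -1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $v \notin \Delta'$, it is beyond at least one facet. For each such facet
$F$, the pyramid $\conv(F,v)$ lies in $\conv(\Delta',v)$ and meets $\Delta'$
only in $F$. The ray from $v$ through an interior point of this pyramid first
meets $\Delta'$ in the relative interior of $F$, so different pyramids have
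disjoint interiors. Their normalized volumes are therefore positive integers
with sum at most $1$. Hence there is only one pyramid, and it is a basic
simplex. This proves (1) and (2). Finally, $\ell$ vanishes at all vertices of
this simplex except $v$, so $\Z = \ell(M) = \ell(v)\Z$, which proves (3).
\end{proof}

\begin{lemma}[Extension-Lemma]\label{extension}
In the situation of the Facet-Lemma, if $\Delta'$ is a Lawrence prism or an
exceptional simplex, then $\Delta := \conv(\Delta',v)$ is a Lawrence prism or
an exceptional simplex.
\end{lemma}

\begin{proof}
{\em Case 1: $\Delta'$ is exceptional.} A facet of $\Delta'$ omits only one
vertex. So besides its $n$ vertices it contains the midpoint of an edge of the
triangle. By \ref{facet}(2), this case does not occur.

\smallskip
{\em Case 2: $\Delta'$ is a basic simplex.} The barycentric coordinates of $v$
are integers with sum $1$. By the Facet-Lemma, one of them is $-1$ and the
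others are non-negative. Thus $v = a + (b-c)$ for vertices $a,b,c$ with
$b \neq c$, and $\Delta$ is a Lawrence prism by Remark~\ref{slide}.

\smallskip
{\em Case 3: $\Delta'$ is a Lawrence prism with $H \geq 2$.} The last two
inequalities in \eqref{ineq} define distinct facets, with vertices
$a_1, \ldots, a_n$ and $a_1 + h_1u, \ldots, a_n + h_nu$ respectively. For
$n \geq 2$, the face $x_i = 0$ contains $n - 1 + (H - h_i)$ lattice points, and
it is a facet whenever $h_i < H$.

From now on, $x_1, \ldots, x_n, y$ denote the coordinates of $v$. If all $x_i$
are non-negative, then $v \in a_i + \Z u$ for some $i$, and
Remark~\ref{slide}(2) applies. So assume $x_1 < 0$, which forces $n \geq 2$.

By the Facet-Lemma, the integers $y$ and $\sum_i h_i x_i - y$ are both at least
$-1$, and at most one of them is negative. Hence $\sum_i h_i x_i \geq -1$. This
rules out $h_1 = H$, for then the sum would be $Hx_1 \leq -2$. So the first
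inequality in \eqref{ineq} defines a facet, $v$ is beyond it, and the
Facet-Lemma gives
\[
x_1 = -1, \qquad H - h_1 = 1.
\]
After renumbering $a_2, \ldots, a_n$, the heights are $h_1, 1, 0, \ldots, 0$
with $h_1 \geq 1$. Now every inequality in \eqref{ineq} defines a facet, and
only the first of these facets misses the segment $[a_1, a_1 + h_1 u]$. By
\ref{facet}(1), $v$ satisfies all the other inequalities:
\begin{equation}\label{position}
x_2, \ldots, x_n \geq 0, \qquad x_2 + \cdots + x_n = 2, \qquad
0 \leq y \leq x_2 - h_1.
\end{equation}
In particular $h_1 \leq 2$. Put $w := a_2 - a_1$. The figure shows the two
possibilities for $n=2$, each with one admissible point $v$; the vector $u$
points upwards and $w$ to the right.

\begin{center}
\begin{tikzpicture}[scale=0.9]
\filldraw[fill=black!12] (0,0)--(1,0)--(1,1)--(0,1)--cycle;
\draw[dashed] (1,0)--(2,0)--(1,1);
\foreach \p in {(0,0),(1,0),(0,1),(1,1),(2,0)} \fill \p circle (2pt);
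\node[below] at (0,0) {$a_1$};
\node[below] at (1,0) {$a_2$};
\node[below] at (2,0) {$v$};
\node at (1,-1) {$h_1=1$};
\begin{scope}[xshift=5cm]
\filldraw[fill=black!12] (0,0)--(1,0)--(1,1)--(0,2)--cycle;
\draw[dashed] (1,0)--(2,0)--(1,1);
\foreach \p in {(0,0),(1,0),(0,1),(0,2),(1,1),(2,0)} \fill \p circle (2pt);
\node[below] at (0,0) {$a_1$};
\node[below] at (1,0) {$a_2$};
\node[below] at (2,0) {$v$};
\node at (1,-1) {$h_1=2$};
\end{scope}
\end{tikzpicture}
\end{center}

If $h_1 = 1$, then $\Delta'$ is the convex hull of the segments $[a_1, a_1+w]$
and $[a_1+u, a_1+u+w]$ and the points $a_3, \ldots, a_n$. So it is also a
Lawrence prism with direction $w$. The point $v - w$ has coordinates
$0, x_2 - 1, x_3, \ldots, x_n, y$, which satisfy \eqref{ineq} because of
\eqref{position}. Thus $v \in (\Delta' \cap M) + w$, and $\Delta$ is a Lawrence
prism by Remark~\ref{slide}(2).

If $h_1 = 2$, then \eqref{position} forces $x_2 = 2$ and
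$x_3 = \cdots = x_n = y = 0$, that is, $v = a_1 + 2w$. The points $a_2$ and
$a_2 + u$ are the midpoints of $[a_1, v]$ and $[a_1 + 2u, v]$. Therefore
\[
\Delta = \conv(a_1,\ a_1 + 2u,\ a_1 + 2w,\ a_3, \ldots, a_n),
\]
which is exceptional for the basis $a_1, a_1+u, a_2, \ldots, a_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, $(2) \Rightarrow (3)$]
We use induction on $\card{\Delta \cap M}$. If $\card{\Delta \cap M} = n+1$,
then (2) gives $\Vol(\Delta) = 1$. So $\Delta$ is a basic simplex, and hence a
Lawrence prism.

Let $\card{\Delta \cap M} > n+1$. Choose $n+1$ affinely independent lattice
points of $\Delta$, including one that is not a vertex if there is any. Some
vertex $v$ is not chosen: either at most $n$ of the chosen points are vertices,
or $\Delta$ has more than $n+1$ vertices. Then
$\Delta' := \conv((\Delta \cap M) \setminus \{v\})$ is $n$-dimensional and does
not contain $v$. It has one lattice point fewer than $\Delta$ and strictly
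smaller volume, so
\begin{equation}\label{chain}
\Vol(\Delta') \ \leq\ \Vol(\Delta) - 1 \ \leq\ \card{\Delta \cap M} - n - 1
\ =\ \card{\Delta' \cap M} - n.
\end{equation}
By induction, $\Delta'$ is a Lawrence prism or an exceptional simplex. By
Propositions~\ref{easy} and \ref{count}, the two ends of \eqref{chain} are then
equal. Hence $\Vol(\Delta) = \Vol(\Delta') + 1$, and the Extension-Lemma
applied to $\Delta = \conv(\Delta',v)$ completes the proof.
\end{proof}

\begin{remark}
Theorem~\ref{main} and Proposition~\ref{count} show that the inequality in (2)
is never strict. So the argument also proves Blichfeldt's inequality
$\card{\Delta \cap M} \leq \Vol(\Delta) + n$ together with its equality cases.
In \cite[Sect.~4]{Bal21} these cases are deduced from the classification in
\cite{BN07}.
\end{remark}

\end{document}
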